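\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm,letterpaper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Hess}{\operatorname{Hess}}

\title[Strict Log-Concavity under Symmetry]{A Short Proof of Strict Log-Concavity under Symmetry in $\mathbb{CP}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Hsu's theorem that, for $n=2,3,4$, smooth $U(1)\times U(n-1)$-invariant domains in $\CP^n$ with convex boundary have strictly log-concave first Dirichlet eigenfunctions. No geometric flow is used, and one scalar computation covers all three dimensions.
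\end{abstract}

\maketitle

\section{Introduction}

Give $\CP^n$ the Fubini--Study metric $g$ of holomorphic sectional curvature $4$. Let $\Omega\subset\CP^n$ be a connected open set with nonempty smooth boundary, and let $u>0$ solve
\begin{align*}
\Delta u&=-\lambda u &&\text{in }\Omega,\\
u&=0 &&\text{on }\partial\Omega,
\end{align*}
where $\lambda=\lambda_1(\Omega)>0$. The boundary is \emph{convex} if its second fundamental form $h(X,Y)=g(\nabla_X\nu,Y)$, with $\nu$ the outward normal, is nonnegative. We call $u$ \emph{strictly log-concave} if $\Hess\log u<0$ throughout $\Omega$.

On convex Euclidean domains, log-concavity of the first eigenfunction is due to Brascamp and Lieb~\cite{BL76}. A proof by deformation of the domain appears in Singer--Wong--Yau--Yau~\cite{SWYY85}. That method was carried to spheres by Lee and Wang~\cite{LW87} and developed for variable curvature by Khan, Nguyen, Tuerkoen, and Wei~\cite{KNTW22}. Quantitative forms of log-concavity underlie the sharp gap estimates in~\cite{AC11,SWW19}.

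A conjecture of Lu, recorded in~\cite{DSW19}, predicts log-concavity on all convex domains in $\CP^n$. Under positive lower bounds for $h$, it has been proved by Xia~\cite{Xia26} for $n=2$ and by Cho~\cite{Cho26} for every $n$. Hsu~\cite{Hsu26} assumed only $h\ge0$, together with invariance under the action
\[
(e^{i\theta},A)\cdot[z_0:z_1:z']=[z_0:e^{i\theta}z_1:Az'],\qquad z'=(z_2,\ldots,z_n),
\]
of $G=U(1)\times U(n-1)$. The purpose of this note is to give a simpler proof of that result.

\begin{theorem}[Hsu]\label{thm:main}
Suppose $2\le n\le4$ and $\Omega\subset\CP^n$ is a smooth $G$-invariant domain whose boundary is convex. Then $\Hess\log u<0$ in $\Omega$.
\end{theorem}

As in~\cite{Hsu26}, the continuity method reduces the theorem to excluding a \emph{null contact}: a point near which $\Hess\log u\le0$ and at which this Hessian has a kernel. We simplify both the reduction and the exclusion.

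In Section~\ref{sec:deform}, we show that $\Omega$ lies within distance $\pi/4$ of a fixed point of $G$. Adding multiples of the squared distance to a defining function then deforms $\Omega$ into a geodesic ball. This replaces mean curvature flow, Huisken's convergence theorem, and the rescaling to a Euclidean limit.

In Section~\ref{sec:contact}, the same distance bound rules out null contacts on singular orbits. On principal orbits we use the variables $|z_0|^4,|z_1|^4,|z'|^4$. In these variables, concavity along the torus orbits becomes monotonicity along a family of \emph{constant} vector fields. It is therefore enough to differentiate the linear equation for $u$ once. This replaces the Lagrangian geometry of the orbits, the second variation of the largest eigenvalue, and the gradient estimate in~\cite{Hsu26}.

Besides the overall scheme, we keep two observations from~\cite[Lemmas~3.1 and~3.2]{Hsu26}: a null vector $X$ satisfies $du(JX)\ne0$, and hence is normal to $\mathbb{RP}^n$ at a real point. Both are proved again below. We rely only on textbook Riemannian geometry and linear elliptic theory~\cite{GT01}.

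\section*{AI Disclosure}
This note was written by Claude, an AI model developed by Anthropic.

\section{Homogeneous Coordinates and the Deformation Argument}\label{sec:deform}

We first express the Fubini--Study Hessian in flat terms. We then locate the domain, deform it, and arrive at a null contact.

Identify a function $f$ on an open subset of $\CP^n$ with its $\CC^*$-invariant lift to $\CC^{n+1}\setminus\{0\}$. Write $Df$, $D^2f$, $\Delta_0f$ for the Euclidean gradient, Hessian, and Laplacian of the lift. A dot denotes the real inner product, $e_0,\dots,e_n$ is the standard basis, and $z^\perp$ is the complex orthogonal complement of $z$. The projection identifies $z^\perp$ with $T_{[z]}\CP^n$, isometrically when $|z|=1$. For unit vectors $z$ and $X\in z^\perp$, the geodesic with initial velocity $X$ is
\[
s\longmapsto[\cos s\,z+\sin s\,X]=[z+\tan s\,X].
\]
Since $\tan s=s+O(s^3)$ and $f$ is constant on $\CC^*z$, it follows that
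\begin{equation}\label{eq:lift}
\Hess f=D^2f|_{z^\perp},\qquad \Delta f=|z|^2\Delta_0f.
\end{equation}

The group $G$ contains the standard torus $\TT^n$. A $\TT^n$-invariant function depends only on $|z_0|,\dots,|z_n|$, so it suffices to study it at real points $x\in\RR^{n+1}$. At such a point, $x^\perp$ consists of the vectors $\zeta+i\xi$ with $\zeta,\xi$ real and orthogonal to $x$.

\begin{lemma}[Invariant Hessians]\label{lem:split}
Let $f$ be smooth and $\TT^n$-invariant. At a real point $x\neq0$, set $q_k=D^2f(ie_k,ie_k)$. Then, for $\zeta,\xi\in\RR^{n+1}$,
\begin{equation}\label{eq:split}
Df=(q_kx_k)_k,\qquad \sum_kq_kx_k^2=0,\qquad
D^2f(\zeta+i\xi,\zeta+i\xi)=D^2f(\zeta,\zeta)+\sum_kq_k\xi_k^2 .
\end{equation}
If moreover $|x|=1$ and $\Hess f\ge0$ at $[x]$, then
\begin{equation}\label{eq:sign}
q_j(1-2x_j^2)\ge0\qquad\text{for every }j.
\end{equation}
\end{lemma}

\begin{proof}
The function $f$ is even in each $\operatorname{Im}z_k$. This gives the third identity and shows that $Df$ is real. Differentiating twice along the circle $z_k=x_ke^{i\theta}$ gives $q_kx_k^2=x_k\,df(e_k)$. If $x_k=0$, then $df(e_k)=0$ by evenness in $z_k$. This proves the first identity, and the second is $df(x)=0$. For \eqref{eq:sign}, take $\zeta=0$ and $\xi=e_j-x_jx$.
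\end{proof}

For the rest of this section, $n\ge2$ and $\Omega$ is a smooth $G$-invariant domain with convex boundary. Let $d$ be the signed distance to $\partial\Omega$, positive inside. Choose $\delta>0$ so that $d$ is smooth on $\{|d|<2\delta\}$. Along an inward normal geodesic $\gamma$, the tensor $S=\Hess(-d)$ starts nonnegative and satisfies the Riccati equation $S'=S^2+R(\cdot,\gamma')\gamma'\ge0$. Thus $S\ge0$ on $\{0\le d<2\delta\}$. Take a smooth convex function $\chi$ with $\chi=-1$ on $(-\infty,-\delta]$ and $\chi(0)=0$; then $\chi'\ge0$ and $\chi'(0)>0$. The function $\rho=\chi(-d)$ is smooth and $G$-invariant near $\overline\Omega$, and
\begin{equation}\label{eq:rho}
\Omega=\{\rho<0\},\qquad d\rho\ne0\ \text{ on }\partial\Omega,\qquad \Hess\rho\ge0\ \text{ on }\overline\Omega.
\end{equation}

Let $B_j=\{|z_j|^2>|z|^2/2\}$, the open ball of radius $\pi/4$ about $[e_j]$. These balls are pairwise disjoint.

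\begin{lemma}[Location of the domain]\label{lem:location}
The domain $\Omega$ is contained in one of the balls $B_j$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:split} to $\rho$ at a real unit vector $x$ with $[x]\in\partial\Omega$. As $D\rho\ne0$, there is $j$ with $q_jx_j^2<0$, and \eqref{eq:sign} gives $x_j^2\ge1/2$. The derivative of $|z_j|^2/|z|^2$ in the inward direction $-D\rho$ is $-2q_jx_j^2>0$. Hence $\Omega$ meets $B_j$. By connectedness, it remains to show that $\Omega$ misses $\partial B_j$.

A point of $\partial B_j$ has the form $[a+b]$ with $a\in\CC e_j$, $b\in e_j^\perp$, and $|a|=|b|$. Since $a-b\in(a+b)^\perp$, its torus orbit contains the closed geodesic
\[
C(s)=[e^{is}a+e^{-is}b]=[\cos s\,(a+b)+\sin s\;i(a-b)].
\]
Suppose $C\subset\Omega$. We use the classical second variation argument of Frankel~\cite{Fra61}. A shortest geodesic $\gamma$ from $C$ to $\partial\Omega$ is orthogonal to both and arrives in the direction $\nu$. Let $E$ be a parallel unit field along $\gamma$, initially tangent to $C$. Vary $\gamma$ in the direction $E$, keeping its endpoints on $C$ and $\partial\Omega$. The second variation of length is
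\[
-h(E,E)-\int_\gamma\sec(E,\gamma')<0,
\]
contrary to minimality.
\end{proof}

If $n\ge3$, then $j\in\{0,1\}$, because $G$ contains the permutations of $z_2,\dots,z_n$. So for every $n\geq 2$, exchanging $z_0$ and $z_j$ preserves the class of $G$-invariant domains. We may therefore assume from now on that
\[
\Omega\subset B_0 .
\]
Let $r$ be the distance from $o=[e_0]$. The Hessian of $r$ has eigenvalue $0$ on $\nabla r$, eigenvalue $2\cot2r$ on $J\nabla r$, and eigenvalue $\cot r$ on their orthogonal complement. In particular, $\Hess r^2>0$ on $B_0$, and $\Delta r$ is a function of $r$ with negative derivative.

\begin{lemma}[Geodesic balls]\label{lem:ball}
For $R<\pi/4$, the first Dirichlet eigenfunction $u$ of $\{r<R\}$ is strictly log-concave.
\end{lemma}

\begin{proof}
Since the first eigenvalue is simple, $w=-\log u$ is radial. It satisfies $w''+(\Delta r)w'=(w')^2+\lambda$. Integrating $\Delta u<0$ over concentric balls gives $w'>0$ for $r>0$. At the center, $\Hess w=\frac{\lambda}{2n}g$. At a first zero of $w''$ we would have $w'''=-(\Delta r)'w'>0$, which is impossible. Hence $w''>0$, and $\Hess w=w''\,dr^2+w'\Hess r>0$.
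\end{proof}

\begin{proposition}[Reduction to a null contact]\label{prop:reduction}
If the first eigenfunction of $\Omega$ is not strictly log-concave, then the first eigenfunction of some smooth $G$-invariant domain in $B_0$ has a null contact.
\end{proposition}

\begin{proof}
For $t\ge0$, put
\[
\rho_t=\rho+tr^2,\qquad \Omega_t=\{\rho_t<0\}\subset\Omega .
\]
For $t>0$, \eqref{eq:rho} gives $\Hess\rho_t>0$ in $\Omega$. A critical point of $\rho_t$ in $\Omega$ is thus isolated, hence fixed by $\TT^n$, hence equal to $o$. Every component of $\Omega_t$ contains a minimum point of $\rho_t$, and $\Omega_t\neq\emptyset$ for small $t$. It follows that $o\in\Omega$ and that each $\Omega_t$ is connected and contains $o$. Moreover, $0$ is a regular value of $\rho_t$ for every $t\ge0$. So the $\Omega_t$ form a smooth family of smooth $G$-invariant domains, with $\Omega_0=\Omega$ and with strictly convex boundary for $t>0$. We may take $\delta<d(o)$, so that $\rho=-1$ near $o$. As $\rho\ge-1$, for large $T$ the domain $\Omega_T$ is exactly the ball $\{r<T^{-1/2}\}$.

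Let $u_t>0$ be the $L^2$-normalized first eigenfunction of $\Omega_t$. Identify the $\overline{\Omega_t}$ by a smooth family of diffeomorphisms. Then $\lambda_1(\Omega_t)$ is continuous by the Rayleigh characterization. By the global Schauder estimates and simplicity of the first eigenvalue, $u_t$ depends continuously on $t$ in $C^2$ up to the boundary. Let $I$ be the set of $t\in[0,T]$ for which $u_t$ is strictly log-concave. Then $T\in I$ by Lemma~\ref{lem:ball}, and $0\notin I$ by assumption.

We claim that $I$ is open in $[0,T]$. If not, there are $t_k\to t\in I$ and unit vectors $X_k$ at points of $\Omega_{t_k}$ with
\[
u_{t_k}\Hess u_{t_k}(X_k,X_k)\ge du_{t_k}(X_k)^2 .
\]
A subsequence of the $X_k$ converges to a unit vector $X$. Since $t\in I$, its base point lies on $\partial\Omega_t$. The inequality then yields $du_t(X)=0$ and $\Hess u_t(X,X)\ge0$. By Hopf's lemma, $\nabla u_t\ne0$ on $\partial\Omega_t$. Thus $X$ is tangent to the boundary, and $\Hess u_t(X,X)=-|\nabla u_t|\,h(X,X)<0$ because $t>0$. This contradiction proves the claim.

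Let $t_0<T$ be the largest element of $[0,T]\setminus I$. By continuity, $\Hess\log u_{t_0}\le0$ on $\Omega_{t_0}$. Since $t_0\notin I$, there is a null contact.
\end{proof}

\section{Exclusion of Null Contacts}\label{sec:contact}

The rest of the argument is local. Let $u>0$ solve $\Delta u=-\lambda u$, with $\lambda>0$, on an open subset of $B_0$, and put $w=-\log u$. By \eqref{eq:lift},
\begin{equation}\label{eq:flat}
\Delta_0u=-\lambda|z|^{-2}u,\qquad \Delta_0w=|Dw|^2+\lambda|z|^{-2}.
\end{equation}
In Section~\ref{sec:torus}, torus symmetry turns a null contact into an algebraic condition on $Dw$. In Section~\ref{sec:G}, we show that a $G$-invariant solution has no null contact when $n\le4$.

\subsection{$\TT^n$-invariant Solutions}\label{sec:torus}

The first lemma needs no symmetry. It is contained in \cite[Lemma~3.1]{Hsu26}, where it is deduced from the contact calculation of~\cite{KNTW22}. We give a direct proof in $\CC^{n+1}$.

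\begin{lemma}[Null vectors]\label{lem:null}
Let $[x]$ be a null contact, with $|x|=1$. If $X\in x^\perp$ is a nonzero vector in the kernel of $\Hess w$, then $dw(iX)\ne0$.
\end{lemma}

\begin{proof}
Take $|X|=1$ and $Y=iX$. Regard $X,Y$ as constant vector fields, and denote derivatives along them by subscripts. For each constant $c\in\CC$, differentiating the identity $dw_z(cz)=0$ gives
\begin{equation}\label{eq:euler}
D^2w(cz,Z)=-dw(cZ)\qquad\text{for all }Z\in\CC^{n+1}.
\end{equation}
Put $\ell_Z=(Z\cdot z)/|z|^2$. The projection of $X$ to $z^\perp$ is $X-cz$ with $c=\ell_X-i\ell_Y$. By \eqref{eq:euler},
\[
\psi:=D^2w(X-cz,X-cz)=w_{XX}+2\ell_Xw_X-2\ell_Yw_Y .
\]
This function is nonnegative near $x$ and vanishes at $x$. Hence $\mathcal A\psi(x)\ge0$, where $\mathcal A=\Delta_0-2Dw\cdot D$.

We evaluate at $x$. Since $X$ is a null vector, $Dw_X$ is orthogonal to $x^\perp$, so $Dw_X=-w_Xx-w_Y\,ix$ by \eqref{eq:euler}. Differentiating \eqref{eq:flat} twice therefore gives
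\[
\mathcal Aw_{XX}=2|Dw_X|^2-2\lambda=2w_X^2+2w_Y^2-2\lambda .
\]
For $Z\in\{X,Y\}$ we have $\ell_Z=\Delta_0\ell_Z=0$ and $D\ell_Z=Z$ at $x$, so $\mathcal A(\ell_Zw_Z)=2w_{ZZ}-2w_Z^2$. As $w_{XX}=0$, we obtain
\[
0\le\tfrac12\mathcal A\psi=3w_Y^2-w_X^2-2w_{YY}-\lambda .
\]
Since $w_{YY}\ge0$ and $\lambda>0$, this forces $w_Y\ne0$.
\end{proof}

\begin{lemma}[The gradient at a null contact]\label{lem:gradient}
Let $u$ be $\TT^n$-invariant, with a null contact at $[x]\in B_0$, where $x$ is a real unit vector. Put $p_k=x_k^2$, $q_k=D^2w(ie_k,ie_k)$, and $K=\{k\ge1:p_k>0\}$. Then $q_0<0$, the numbers $a_k=q_k/|q_0|$ are positive for $k\in K$, and
\begin{equation}\label{eq:moments}
\sum_{k\in K}p_ka_k=p_0=\sum_{k\in K}\frac{p_k}{a_k}.
\end{equation}
In particular, there are $k,l\in K$ with $a_k<1<a_l$.
\end{lemma}

\begin{proof}
Let $\zeta+i\xi\ne0$ be a null vector. By the splitting in \eqref{eq:split}, both $\zeta$ and $i\xi$ lie in the kernel. Since $dw(i\zeta)=0$, Lemma~\ref{lem:null} gives $\zeta=0$, and then $dw(\xi)\ne0$. As $i\xi$ is in the kernel, the vector $(q_k\xi_k)_k$ is orthogonal to every real vector orthogonal to $x$. Hence
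\[
q_k\xi_k=\kappa x_k\quad\text{for all }k,\qquad\text{where }\ \kappa=\sum_kq_kx_k\xi_k=dw(\xi)\ne0 .
\]
Whenever $p_k>0$, we thus have $q_k\ne0$ and $\xi_k=\kappa x_k/q_k$. Since $p_0>1/2$, \eqref{eq:sign} gives $q_0<0<q_k$ for $k\in K$. The equalities in \eqref{eq:moments} now restate $\sum q_kx_k^2=0$ and $\xi\cdot x=0$. The last assertion follows from them because $p_0>\sum_{k\in K}p_k$.
\end{proof}

\subsection{$U(1)\times U(n-1)$-invariant Solutions}\label{sec:G}

Now let $u$ be $G$-invariant. Set
\[
(p_0,p_1,p_2)=(|z_0|^2,|z_1|^2,|z'|^2),\qquad y_k=p_k^2,\qquad (m_0,m_1,m_2)=(1,1,n-1).
\]
From here on, sums run over $k=0,1,2$, and $\partial_k=\partial/\partial y_k$. Where all $y_k>0$, $u$ is a smooth function of $y=(y_0,y_1,y_2)$, homogeneous of degree $0$. We have $|Dy_k|^2=16y_k^{3/2}$ and $\Delta_0y_k=8(m_k+1)y_k^{1/2}$, so \eqref{eq:flat} becomes
\begin{equation}\label{eq:L}
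Lu=-\frac{\lambda u}{8P},\qquad
L=\sum_k\Bigl(2y_k^{3/2}\partial_k^2+(m_k+1)y_k^{1/2}\partial_k\Bigr),\qquad P=\sum_ky_k^{1/2}.
\end{equation}

Consider a point $x=(x_0,x_1,x_2,0,\dots,0)$ with $x_k=y_k^{1/4}>0$. There \eqref{eq:split} gives $q_k=4x_k^2\,\partial_kw$ for $k=0,1,2$. If $b_0+b_1+b_2=0$, the vector $\xi=(b_0/x_0,b_1/x_1,b_2/x_2,0,\dots,0)$ is orthogonal to $x$, and
\begin{equation}\label{eq:key}
\Hess w(i\xi,i\xi)=4\sum_kb_k^2\,\partial_kw .
\end{equation}
The right-hand side has constant coefficients. This is the reason for using fourth powers.

\begin{proposition}[No null contacts]\label{prop:exclusion}
If $2\le n\le4$ and $u$ is $G$-invariant, then $u$ has no null contact in $B_0$.
\end{proposition}

\begin{proof}
Suppose there is one. Using $G$, represent it by a unit vector $x=(x_0,x_1,x_2,0,\dots,0)$ with $x_k\ge0$. Lemma~\ref{lem:gradient} shows that $x_0,x_1,x_2>0$ and that
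\begin{equation}\label{eq:ab}
(a_0,a_1,a_2)=(-1,\alpha,\beta),\qquad \alpha,\beta>0,\qquad (1-\alpha)(1-\beta)<0 .
\end{equation}
Define the constants $b_k=x_k^2/a_k$ and the constant vector field $V=\sum b_k^2\partial_k$. By \eqref{eq:moments}, $\sum b_k=0$. Let $F$ be the negative multiple of $u$ for which $\partial_kF=a_k/p_k=1/b_k$ at the contact. Since $dF$ is a positive multiple of $dw$, \eqref{eq:key} gives $VF\ge0$ nearby. At the contact, $VF=\sum b_k=0$. So $VF$ has a local minimum there, and
\begin{equation}\label{eq:min}
VF=0,\qquad d(VF)=0,\qquad L(VF)\ge0 .
\end{equation}
Everything below is evaluated at the contact.

We first find the form of the matrix $F''=(\partial_j\partial_kF)$. By \eqref{eq:min} and homogeneity,
\[
dF(V)=dF(y)=0,\qquad F''V=0,\qquad F''y=-dF .
\]
The vectors $y$ and $V=(y_k/a_k^2)_k$ are independent, since $\alpha\ne1$. They therefore span the plane $\ker dF$, and the bilinear form $F''$ vanishes on this plane. Consequently, for some covector $\eta$,
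\[
F''=dF\otimes\eta+\eta\otimes dF,\qquad \eta(y)=-1,\qquad \eta(V)=0 .
\]
In particular, $\partial_k^2F=2a_k\eta_k/p_k$. Put $s_j=\sum_ky_k\eta_ka_k^j$, so that $s_0=-1$ and $s_{-2}=0$. Each $a_k$ is a root of
\[
(a+1)(a-\alpha)(a-\beta)=a^3-\sigma a^2-\tau a+\alpha\beta,\qquad
\sigma=\sum_ka_k,\quad \tau=\alpha+\beta-\alpha\beta .
\]
Multiplying the equation for $a_k$ by $y_k\eta_k/a_k^2$ and summing gives
\begin{equation}\label{eq:recursion}
\tau s_{-1}=s_1+\sigma .
\end{equation}
By \eqref{eq:ab}, $\tau=1-(1-\alpha)(1-\beta)>0$.

Next we use the equation. Since $F<0$, \eqref{eq:L} gives
\begin{equation}\label{eq:first}
0<LF=4s_1+\sum_k(m_k+1)a_k .
\end{equation}
Since $VF=0$ and $VP>0$, it also gives $V(LF)=\lambda F\,VP/(8P^2)<0$. Together with \eqref{eq:min}, this yields
\begin{equation}\label{eq:second}
0>2\bigl(V(LF)-L(VF)\bigr)
=\sum_kb_k^2\Bigl(6p_k\,\partial_k^2F+\frac{m_k+1}{p_k}\,\partial_kF\Bigr)
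=12s_{-1}+\sum_k\frac{m_k+1}{a_k}.
\end{equation}
Multiply \eqref{eq:second} by $\tau$, and apply \eqref{eq:recursion} and then \eqref{eq:first}. We find
\begin{equation}\label{eq:Q}
Q:=3\sum_k(3-m_k)a_k+\tau\sum_k\frac{m_k+1}{a_k}<0 .
\end{equation}
On the other hand, inserting the values of $a_k$ and $m_k$ gives
\begin{align*}
Q&=6(\alpha-1)+3(4-n)\beta+(\alpha+\beta-\alpha\beta)\Bigl(-2+\frac2\alpha+\frac n\beta\Bigr)\\
&=\frac{2\beta(1-\alpha)^2}{\alpha}+\frac{n\alpha}{\beta}+(4-n)(\alpha+3\beta-1).
\end{align*}
By \eqref{eq:ab}, one of $\alpha,\beta$ exceeds $1$. Hence $Q>0$ for $n\le4$, contradicting \eqref{eq:Q}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:location} and the paragraph following it, we may assume $\Omega\subset B_0$. If $u$ were not strictly log-concave, Proposition~\ref{prop:reduction} would give a $G$-invariant domain in $B_0$ whose first eigenfunction has a null contact. That eigenfunction is $G$-invariant, since it is positive and its eigenvalue is simple. This contradicts Proposition~\ref{prop:exclusion}.
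\end{proof}

\begin{remark}
The proof also covers domains in $\CP^4$ that are invariant under $U(2)\times U(2)$, acting on $(z_1,z_2)$ and $(z_3,z_4)$. This symmetry forces $j=0$ in Lemma~\ref{lem:location}. In Section~\ref{sec:G}, let $p_1,p_2$ be the squared norms of the two blocks, use the real points $(x_0,x_1,0,x_2,0)$, and take $(m_0,m_1,m_2)=(1,2,2)$. The derivation of \eqref{eq:Q} is unchanged, and now
\[
Q=\frac{\beta(1-\alpha)^2}{\alpha}+\frac{\alpha(1-\beta)^2}{\beta}+\frac{2\alpha}{\beta}+\frac{2\beta}{\alpha}>0 .
\]
\end{remark}

\end{document}
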